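\documentclass{elsarticle}
\usepackage{amsthm,amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\begin{frontmatter}
\title{Totally real polynomials and symmetric matrices of bounded denominator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that every monic integer polynomial with all its zeros in $[-\rho,\rho]$ is, up to an eighth power and a factor with zeros in $[-2,2]$, the characteristic polynomial of a rational symmetric matrix whose denominator depends only on $\rho$. Hence Lehmer's conjecture for symmetric matrices over one fixed finite set of rationals is equivalent to Lehmer's conjecture for all totally real polynomials, and implies it for all Salem numbers.
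\end{abstract}
\end{frontmatter}

\section{Introduction}

A monic integer polynomial is \textbf{totally real} if its zeros are real, and of \textbf{cosine type} if they lie in $[-2,2]$. A Hermitian matrix $A$ is \textbf{cyclotomic} if its characteristic polynomial $\chi_A$ is of cosine type. Cyclotomic matrices were classified over $\Z$ by McKee and Smyth \cite{MS07}, and over the imaginary quadratic integer rings by Taylor \cite{T11} and Greaves \cite{G}.

The \textbf{Mahler measure} $M(P)$ of a monic polynomial $P$ is the product of the moduli of its zeros outside the unit circle. For $f$ of degree $n$, put $\tilde f(z)=z^nf(z+1/z)$, and write $M(A)=M(\tilde\chi_A)$. Lehmer's conjecture \cite{L}, in its weak form, says that the measures of monic integer polynomials do not accumulate at $1$ from above. It is open even for Salem numbers, whose minimal polynomials have the form $\tilde f$ with $f$ totally real. Boyd \cite{B} conjectured further that every limit point of Salem numbers is a Pisot number.

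Dobrowolski \cite{D} proved Lehmer's conjecture for integer symmetric matrices, and McKee and Smyth \cite{MS12} obtained the sharp constant. They also found Mahler measures that no such matrix attains. The hope of reaching more polynomials was the reason for passing to larger rings in \cite{G,T11}, and the conjecture is now known for Hermitian matrices over all imaginary quadratic integer rings \cite{GT,T12}. One is left asking how far the set of entries must be enlarged before every totally real polynomial appears.

Existing realisation theorems do not answer this. Over $\Q$, a totally real polynomial with a factor of odd degree is the characteristic polynomial of a symmetric matrix \cite{Be}, but the denominators depend on the polynomial. Over $\Z$, every totally real algebraic integer is an eigenvalue of a symmetric matrix \cite{E,K,Sa}, but the other eigenvalues may enlarge the measure. The conjecture of Estes and Guralnick \cite{EG}, which would have removed those eigenvalues, is false \cite{D}. It fails in every degree from six onwards \cite{MY}; see \cite{El} for positive results in fixed degree.

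We show that one denominator is enough for polynomials of all degrees, and that the extra eigenvalues can be confined to $[-2,2]$. This does not settle Lehmer's or Boyd's conjecture. It shows that their matrix versions, over a finite set of entries, already contain the conjectures for all Salem numbers in a given bounded interval.

Section~\ref{sec:pre} introduces dyadic lattices and open systems. The results are stated in Section~\ref{sec:res}, where the main theorem is split into three parts. Section~\ref{sec:tools} contains two tools, and the three parts are proved in Sections~\ref{sec:core}, \ref{sec:clean}, and \ref{sec:close}. We end with some questions.

\section{Preliminaries}\label{sec:pre}

\subsection{Dyadic matrices and lattices}

Put $R=\Z[1/2]$. A matrix $A$ \textbf{has denominator} $q$ if $qA$ is an integer matrix. All denominators will be powers of $2$. We write $\|A\|$ for the operator norm and $|A|$ for the largest $\ell^1$-norm of a row or column, so that $\|A\|\leqslant|A|$. A subspace of $\Q^N$ is \textbf{dyadic} if the orthogonal projection onto it has entries in $R$.

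\begin{lemma}[\cite{AGR}]\label{lem:gen}
Every orthogonal matrix over $R$ is a product of orthogonal matrices with denominator $2$.
\end{lemma}
\begin{proof}
Write the first column as $2^{-j}u$ with $u$ integral. If $j\geqslant1$, the number of odd entries of $u$ is divisible by $4$. Change signs so that they are all $1$ modulo $4$, and apply half the Sylvester--Hadamard matrix of order $4$ to them in groups of four. This makes $u$ even. Repeat until the column is a standard basis vector, and use induction on the size.
\end{proof}

If $G$ is one of these factors, then $\left(\begin{smallmatrix}0&2G\\2G^\top&0\end{smallmatrix}\right)$ is an integer matrix with square $4I$. Our building blocks are thus the bipartite maximal cyclotomic matrices.

\begin{lemma}[Kneser]\label{lem:kneser}
A positive definite unimodular $R$-lattice of rank $n\geqslant5$ and square determinant has an orthonormal basis.
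\end{lemma}
\begin{proof}
We use \cite[\S\S92, 102, 104]{OM}. The lattice is standard over $\Z_p$ for odd $p$. By Hilbert reciprocity and the Hasse--Minkowski theorem it lies in the genus of $R^n$. This genus has one spinor genus, since the local spinor norms include all units at odd primes. As $n\geqslant5$, the form is isotropic over $\Q_2$, so the spinor genus is a single class by strong approximation.
\end{proof}

\subsection{Open systems}

An \textbf{open system} is a pair $(A,B)$ of matrices over $R$, with $A$ symmetric of size $N$ and $B$ of size $m\times N$. One should picture the weighted graph of $A$ with $m$ infinite paths attached, the rows of $B$ giving the weights of attachment. Its \textbf{pencil} is
\[
\Phi(z)=I-zA+z^2(I-B^\top B).
\]
A subspace $E\subseteq\Q^N$ is \textbf{hidden} if $AE\subseteq E$ and $BE=0$. In that case $\Phi$ preserves $E^\perp$. The system is \textbf{clean modulo} $E$ if $E$ is hidden and $\det(\Phi|_{E^\perp})$ is a power of $1-z^2$. It is \textbf{clean} if this holds with $E=0$.

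\section{Main results}\label{sec:res}

Let $\MM_q$ be the set of symmetric matrices that have denominator $q$ and integral characteristic polynomial.

\begin{theorem}\label{thm:main}
For every $\rho>0$ there is a power of two $q=q(\rho)$ with the following property. If $f\in\Z[x]$ is monic with all its zeros in $[-\rho,\rho]$, then some $A\in\MM_q$ satisfies
\[
\chi_A=f^8c
\]
with $c$ of cosine type. In particular, $M(A)=M(\tilde f)^8$.
\end{theorem}

For $\rho\geqslant2$, the entries of $A$ lie in the finite set $q^{-1}\Z\cap[-\rho,\rho]$, and each row has at most $q^2\rho^2$ nonzero entries.

\begin{corollary}[Lehmer's conjecture]\label{cor:lehmer}
Let $q_0=q(3)$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is $\lambda>1$ such that no $A\in\MM_{q_0}$ has $1<M(A)<\lambda$.
\item[(ii)] There is $\lambda>1$ such that no totally real $f$ has $1<M(\tilde f)<\lambda$.
\end{enumerate}
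In particular, (i) implies that Salem numbers are bounded away from $1$.
\end{corollary}
\begin{proof}
Clearly (ii) implies (i). If $M(\tilde f)<2$, then the zeros of $f$ lie in $[-3,3]$, and Theorem~\ref{thm:main} gives the converse.
\end{proof}

The next statement is immediate from Theorem~\ref{thm:main}. It turns Boyd's conjecture, on any bounded interval, into a statement about spectral radii in a single class $\MM_q$.

\begin{corollary}[Salem numbers]
Let $\tau>1$ with $\tau+1/\tau\leqslant\rho$. Then $\tau$ is a Salem number or a quadratic unit of norm $1$ if and only if some matrix in $\MM_{q(\rho)}$ has $\tau+1/\tau$ as its only eigenvalue outside $[-2,2]$, multiplicities being ignored.
\end{corollary}

We also obtain a corrected form of the conjecture of Estes and Guralnick. Moreover, the gap above $2$ in the spectral radii of integer symmetric matrices \cite{MS12} disappears.

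\begin{corollary}[Minimal polynomials and spectral radii]
If $f$ in Theorem~\ref{thm:main} is separable, then $fc$ is the minimal polynomial of a matrix in $\MM_{q(\rho)}$ for some $c$ of cosine type. The spectral radii of matrices in $\MM_{q_0}$ accumulate at $2$ from above.
\end{corollary}
\begin{proof}
The first claim is clear. For the second, the interval $[-2+\varepsilon/2,2+\varepsilon]$ has length greater than $4$, so it contains infinitely many complete sets of conjugate algebraic integers \cite{Ro}. Only finitely many of these are of cosine type.
\end{proof}

Taking direct sums, it suffices to prove Theorem~\ref{thm:main} for irreducible $f$. We fix such an $f$ and call a quantity \textbf{bounded} if it is bounded in terms of $\rho$ alone. The proof has three parts. The first is used to prove the second, and the last two together give Theorem~\ref{thm:main}.

\begin{theorem}[Core]\label{thm:core}
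There are a symmetric $N\times N$ matrix $A$ and a matrix $Z$, both of bounded denominator, and a dyadic $A$-invariant subspace $E$, such that
\begin{enumerate}
\item[(a)] $A|_E$ has characteristic polynomial $f^4$, and $\|A|_{E^\perp}\|\leqslant1$;
\item[(b)] $\|Z\|\leqslant3/4$, and the rows of $Z$ generate the $R$-module $E^\perp\cap R^N$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Clean system]\label{thm:clean}
There is an open system $(A,B)$ of bounded denominator that is clean modulo a subspace $E$ on which $A$ has characteristic polynomial $f^4$.
\end{theorem}

\begin{theorem}[Closing]\label{thm:close}
Let $(A,B)$ have denominator $q\geqslant2$ and be clean modulo $E$. Then some symmetric matrix with denominator $q$ has characteristic polynomial $\chi_{A|_E}^2c$, with $c$ of cosine type.
\end{theorem}

\section{Amplification and arithmetic power series}\label{sec:tools}

\subsection{Amplification}

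The following lemma is known in quantum computing as oblivious amplitude amplification \cite{BC}. We shall combine it with averaging by Hadamard matrices, an idea from the same subject \cite{CW}. An \textbf{isometry} is a matrix with orthonormal columns.

\begin{lemma}\label{lem:amp}
Let $G$ be unitary and let $\iota_0,\iota_1,V$ be isometries with $\iota_1^*G\iota_0=(\sin\varphi)V$, where $0<\varphi<\pi/2$. Put $J_i=I-2\iota_i\iota_i^*$ and $G^{(k)}=(-GJ_0G^*J_1)^kG$. Then
\[
\iota_1^*G^{(k)}\iota_0=\sin((2k+1)\varphi)\,V.
\]
In particular, if $\sin\varphi=1/2$, then $G^{(1)}\iota_0=\iota_1V$.
\end{lemma}
\begin{proof}
Write $G\iota_0=(\sin\varphi)\iota_1V+(\cos\varphi)V'$. Then $V'$ is an isometry and $\iota_1^*V'=0$. For a unit vector $x$, consider the plane spanned by $V'x$ and $\iota_1Vx$. On it, $J_1$ is the reflection fixing $V'x$, and $-GJ_0G^*$ is the reflection fixing $G\iota_0x$. Their product is a rotation through $2\varphi$.
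\end{proof}

\subsection{Arithmetic power series}

For a real power series $u=\sum u_kz^k$, put $\|u\|_*=\sum(1+k)^2|u_k|$. For a matrix of series, $\|\cdot\|_*$ is the largest row sum of the norms of the entries. These norms are submultiplicative. Fix $q\geqslant64$ and let
\[
\GG=\{u\in\Z[[z/q]]:\|u\|_*<\infty\},
\]
a ring of the kind studied by Harbater \cite{H}. If $u\in\GG$, $u(0)=1$, and $\|u-1\|_*<1$, then $u$ is a unit of $\GG$. To \textbf{round} a real series of finite norm is to round each $u_k$ to a nearest element of $q^{-k}\Z$. A matrix is \textbf{elementary} if it differs from $I$ in one off-diagonal entry.

\begin{lemma}\label{lem:series}
\begin{enumerate}
\item[(i)] Every unit $d$ of $\GG$ with $d(0)=1$ is a product of units $u$ with $u(0)=1$ and $\|u-1\|_*\leqslant25/q$.
\item[(ii)] Every $Y\in\mathrm{SL}_n(\GG)$ with $Y(0)=I$ is a product of elementary matrices over $\GG$.
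\end{enumerate}
\end{lemma}
\begin{proof}
(i) The series $d(sz)$, for $0\leqslant s\leqslant1$, form a continuous path of invertible real series. We move along it in small steps, keeping a product $v$ of admissible units with $\|d(sz)/v-1\|_*\leqslant10/q$. After a step, $x=d(sz)/v$ is within $20/q$ of $1$. Its rounding $u$ satisfies $\|x-u\|_*\leqslant5/q$. So $u$ is admissible and $\|x/u-1\|_*\leqslant10/q$, and we replace $v$ by $vu$. At $s=1$ the quotient $d/v$ is itself admissible.

(ii) Let $\Gamma$ be the group generated by the elementary matrices. First suppose that $\|Y-I\|_*\leqslant1/2$. Gaussian elimination preserves this bound, so every pivot is a unit of $\GG$. By Whitehead's lemma a diagonal matrix of determinant $1$ lies in $\Gamma$, and hence $Y\in\Gamma$.

In general, choose $K$ so that $\delta=\sum_{k\geqslant K}(1+k)^2q^{-k}$ is small in terms of $n$. Series with constant term $1$ are units modulo $(z/q)^K$. Elimination in this quotient therefore lets us assume that $Y\equiv I\bmod z^K$.

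Now move along the path $Y(sz)$, keeping $\gamma\in\Gamma$ with $\gamma\equiv I\bmod z^K$ and $\|Y(sz)\gamma-I\|_*\leqslant1/10$. A step multiplies $X=Y(sz)\gamma$ on the left by a matrix near $I$, and leaves it within $1/5$ of $I$. Round $X$, and divide the first row of the result by its determinant. This gives $X'\in\mathrm{SL}_n(\GG)$ with $X'\equiv I\bmod z^K$ and $\|X-X'\|_*=O_n(\delta)$. By the first case $X'\in\Gamma$, and we replace $\gamma$ by $\gamma X'^{-1}$. At $s=1$, the first case applies to $Y\gamma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:core}}\label{sec:core}

Fix a bounded power of two $h\geqslant2$ with $2h>\rho$, and let $n=\deg f$.

\subsection{A matrix of bounded norm}

\begin{lemma}\label{lem:W}
There is an orthogonal matrix $W$ over $R$ such that $hW$ is integral over $\Z$, and such that $h(W+W^{-1})$ has characteristic polynomial $f^4$ on some invariant dyadic subspace.
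\end{lemma}
\begin{proof}
The polynomial $g(t)=h^{-n}t^nf(h(t+1/t))$ is monic and reciprocal, with simple zeros on the unit circle. The ring $\mathcal O=R[t]/(g)$ has the involution $\bar t=1/t$ and the positive definite form $\operatorname{Tr}(x\bar y)$. Let $\mathcal O^\#$ be the dual $R$-lattice. The index $D=[\mathcal O^\#:\mathcal O]$ is odd, so there are integers with $a^2+b^2\equiv-1\pmod D$. As in Zarhin's trick for abelian varieties, put
\[
\mathcal L=\left\{(x,y)\in(\mathcal O^\#)^2\times(\mathcal O^\#)^2:\ y-\left(\begin{smallmatrix}a&-b\\b&a\end{smallmatrix}\right)x\in\mathcal O^2\right\}.
\]
Inner products in $\mathcal L$ are congruent modulo $R$ to $(1+a^2+b^2)\langle x,x'\rangle$, and so lie in $R$. Since $\mathcal L$ contains $\mathcal O^4$ with index $D^2$, it is unimodular with square determinant. By Lemma~\ref{lem:kneser} we may identify it with $R^{8n}$.

Let $W$ be multiplication by $t$. Each eigenvalue of $hW$ satisfies $y^2-\beta y+h^2=0$ with $f(\beta)=0$, so $hW$ is integral. The involution acts on $\mathcal L$ as an isometry. Its fixed space is dyadic and is isomorphic to $(\Q[x]/(f))^4$, with $x$ acting as $h(W+W^{-1})$.
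\end{proof}

The denominator of $W$ is not bounded. We spread it round a long cycle, in the manner of Feynman's clock \cite{Fe}.

\begin{lemma}\label{lem:clock}
There is a symmetric matrix $A_1$ with denominator $h^8$ and $|A_1|\leqslant2h^9$ that has characteristic polynomial $f^4$ on an invariant dyadic subspace $E_1$.
\end{lemma}
\begin{proof}
By compactness, there is a power of two $\ell_0$ such that $W_0=W^{\ell-\ell_0}$ satisfies $|W_0|\leqslant2$ for arbitrarily large powers of two $\ell$. Put $b=h^{16}$ and $k=\ell/8$. The powers of $hW$ have a common denominator, and $b^k=h^{2\ell}$. So for large $\ell$ the entries $n_{ij}$ of $b^kW_0/2$ are even integers.

Work in $\Q^{8n}\otimes(\Q^b)^{\otimes k}$, viewed as $8n$ blocks of size $b^k$. There is a signed permutation matrix $\Sigma$ whose entries in block $(i,j)$ sum to $n_{ij}$. Indeed, as $|W_0|\leqslant2$, we can place $|n_{ij}|$ entries of the right sign in that block, all in distinct rows and columns. Each block has an even number of unused rows and of unused columns, and we fill these with copies of $\diag(1,-1)$.

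Let $S$ be the Sylvester--Hadamard matrix of order $b$, divided by $h^8$. Put $\iota x=x\otimes e_1^{\otimes k}$ and $G=(I\otimes S^{\otimes k})\Sigma(I\otimes S^{\otimes k})$. Then $\iota^\top G\iota=W_0/2$, so $G^{(1)}\iota=\iota W_0$ by Lemma~\ref{lem:amp}. The matrix $G^{(1)}$ is a product of $6k+5$ orthogonal matrices with denominator $h^8$. By Lemma~\ref{lem:gen}, the number of such factors needed for $W^{\ell_0}\otimes I$ does not depend on $\ell$. Hence, for large $\ell$, there are orthogonal matrices $G_1,\dots,G_\ell$ with denominator $h^8$ such that $G_\ell\cdots G_1\iota=\iota W^\ell$.

On $\ell$ copies of the space, indexed modulo $\ell$, define
\[
(Uy)_t=G_ty_{t-1},\qquad(\Psi x)_t=G_t\cdots G_1\iota W^{-t}x.
\]
Then $U$ is orthogonal, $U\Psi=\Psi W$, and $\Psi^\top\Psi=\ell I$. Each entry $u$ of $U$ has $|u|\leqslant h^8u^2$, so $|U|\leqslant h^8$. Take $A_1=h(U+U^\top)$, and let $E_1$ be the image under $\Psi$ of the subspace in Lemma~\ref{lem:W}.
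\end{proof}

\subsection{Shrinking the other eigenvalues}

Adding zero rows and columns, we may assume that the size $N_1$ of $A_1$ is a power of two and that some coordinate vanishes on $E_1$. By K\"onig's edge-colouring theorem, $h^8A_1$ is a sum of $2h^{17}$ signed partial permutation matrices. Each of these is the average of two signed permutation matrices. After symmetrising we have
\[
A_1=w\sum_{g=1}^d\pi_g,\qquad w=1/(4h^8),\quad d=8h^{17},
\]
where the list of signed permutation matrices $\pi_g$ is invariant under inversion. Put $C=wd$ and $k=4C$.

Let $V=\{\pm e_1,\dots,\pm e_{N_1}\}$, and let $\Pi$ be the projection onto $E_1$. Index the coordinates by a vector space over $\mathbb F_2$. The translations and $-I$ generate an elementary abelian $2$-group $\Gamma$ acting simply transitively on $V$.

Let $M$ be a large power of two. Give $V^M$ the uniform probability measure, and split its coordinates into $k$ equal blocks. The \textbf{type} of $v\in V^M$ is $\gamma(v)=\Pi(v_1+\dots+v_M)$. For $x\in E_1$, put $L_x(v)=\langle x,\gamma(v)\rangle$. Let $P$ be conditional expectation given the type.

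\begin{lemma}\label{lem:clt}
Let $\psi$ be a real function on $V$ with $\mathbb E\,\psi(v_1)=0$ and $\mathbb E\,[\psi(v_1)\Pi v_1]=0$. Put $X=\sum_i\psi(v_i)$. Then $\|PX\|_2=o(\|X\|_2)$ as $M\to\infty$, uniformly in $\psi$.
\end{lemma}
\begin{proof}
Normalise so that $\|\psi\|_2=1$ and $\|X\|_2^2=M$. The set $\Pi V$ is symmetric, contains $0$, and generates a lattice of some rank $r$. Fix $K$. By the local central limit theorem \cite[\S7]{Sp}, $\mathbb P(\gamma=y)\geqslant c_KM^{-r/2}$ for large $M$ and all lattice points $y$ with $\|y\|\leqslant K\sqrt M$.

On the dual torus, the characteristic function of $\Pi v_1$ has modulus at most $e^{-c\|\theta\|^2}$. By hypothesis, $\mathbb E\,[\psi(v_1)e^{i\langle\theta,\Pi v_1\rangle}]=O(\|\theta\|^2)$. Fourier inversion gives $\mathbb E\,[\psi(v_1)1_{\gamma=y}]=O(M^{-1-r/2})$. Hence $PX=O_K(1)$ wherever $\|\gamma\|\leqslant K\sqrt M$.

The complementary event has probability $O(K^{-2})$, and $\mathbb EX^4=O(M^2)$. By the Jensen and Cauchy--Schwarz inequalities, it contributes $O(M/K)$ to $\|PX\|_2^2$. Now let $K\to\infty$.
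\end{proof}

For $\omega\in\Gamma^M$, a block $j$, and $\sigma=\pm1$, let $\tau_{j,g,\sigma,\omega}$ be the permutation of $V^M$ that applies $\pi_g$ to each coordinate in block $j$, and $\sigma\omega_i$ to each other coordinate $i$. Write $\phi^-(v)=(\phi(v)-\phi(-v))/2$, and define
\[
T_\omega\phi=\frac w2\sum_{j,g,\sigma}\phi^-\circ\tau_{j,g,\sigma,\omega}.
\]
This operator is symmetric, has bounded denominator, and has norm at most $kC$. In $T_\omega L_x$, the coordinates outside block $j$ cancel between the two values of $\sigma$. So $T_\omega L_x=L_{A_1x}$ for every $\omega$. Let $\overline T$ be the average of the $T_\omega$.

\begin{lemma}\label{lem:avg}
For large $M$, the norm of $P\overline TP$ on the orthogonal complement of the functions $L_x$ is at most $1/2$.
\end{lemma}
\begin{proof}
It suffices to bound $\langle\overline T\phi,\phi\rangle$ for a real function $\phi$ of the type, with $\|\phi\|_2=1$, orthogonal to every $L_x$. Let $P_j$ be conditional expectation given block $j$. Averaging over $\omega$ gives $\overline T\phi=\sum_jK_jP_j\phi^-$, where $K_j$ acts on the odd functions of block $j$ and has norm at most $C$. Thus
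\[
|\langle\overline T\phi,\phi\rangle|\leqslant C\sum_j\|P_j\phi-\mathbb E\phi\|_2^2.
\]

Let $\phi=\sum_S\phi_S$ be the orthogonal Hoeffding decomposition over sets $S$ of coordinates. The sum above equals $\sum\|\phi_S\|_2^2$, taken over the nonempty sets $S$ that lie within one block. Since $\phi$ is a symmetric function, $\|\phi_S\|_2$ depends only on $|S|$. Among the sets of any given size at least $2$, a proportion at most $1/k$ lie within one block. These sets therefore contribute at most $1/k$.

The singletons contribute $\|X\|_2^2$, where $X=\sum_{|S|=1}\phi_S$ is as in Lemma~\ref{lem:clt}. We have $\|X\|_2^2=\langle\phi,PX\rangle=o(\|X\|_2)$, so this tends to $0$. Finally, $C/k=1/4$.
\end{proof}

Take as vertex set $V^M\times\Gamma^M\times\{1,\dots,2^e\}$ with $e$ large. Extend the type, $P$, and $L_x$ through the first factor, and let $T$ act as $T_\omega$ on each copy of $V^M$ with second coordinate $\omega$. Let $E=\{L_x:x\in E_1\}$. The sum of $L_x^2$ over all vertices is $\|x\|^2$ times a fixed power of two, so $E$ is dyadic.

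By Friedman's theorem \cite{Fr}, for each even $D\geqslant4$ there are $D$-regular multigraphs of every large order whose nontrivial eigenvalues have modulus at most $3\sqrt D$. Take a bounded power of two $D$ with $3/\sqrt D\leqslant1/(4kC)$. Place such a graph on the vertices of each type, and let $Q$ be the resulting adjacency matrix divided by $D$. Then $QL_x=L_x$ and $\|Q-P\|\leqslant1/(4kC)$.

Put $A=QTQ$. It has bounded denominator, and $AL_x=L_{A_1x}$. Also $\|A-PTP\|\leqslant1/2$, and $PTP$ agrees with $P\overline TP$ on functions of the type. Lemma~\ref{lem:avg} now gives (a).

\subsection{Short relations}

The lattice $E^\perp\cap\Z^N$ consists of the integer vectors $c$ with $\sum c_v\gamma(v)=0$. Form a matrix $Z_0$ with two kinds of rows.
\begin{itemize}
\item Arrange the vertices of each type in a path, and take $e_u-e_{u'}$ for each edge.
\item For each triple of types with $y=y'+y''$, take one row $e_u-e_{u'}-e_{u''}$ with vertices of these types.
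\end{itemize}
As $e$ is large, the vertices in rows of the second kind may be chosen all distinct. Then $|Z_0|\leqslant3$.

Modulo these rows, all vertices of type $y$ give the same class $[y]$. Since $0\in\Pi V$, we have $[y_1+\dots+y_r]=\sum[y_i]$ whenever $r\leqslant M$ and $y_i\in\Pi V$. The integer relations among the elements of $\Pi V$ form a finitely generated group that does not depend on $M$. For large $M$ they therefore all hold among the classes. Hence the rows of $Z_0$ generate $E^\perp\cap\Z^N$, and $Z=Z_0/4$ satisfies (b). This proves Theorem~\ref{thm:core}.

\section{Proof of Theorem~\ref{thm:clean}}\label{sec:clean}

\subsection{Clean systems with prescribed response}

\begin{lemma}\label{lem:real}
There is an absolute constant $\eta>0$ with the following property. Let $\mu=\sum\mu_kz^k$ be a symmetric matrix polynomial with $\|\mu\|_*\leqslant\eta$, such that each $\mu_k$ has denominator $q^{k+2}$. Then there are a clean system, with pencil $\Phi'$, and a matrix $C$ such that
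\[
C^\top\Phi'^{-1}C=I+\mu,
\]
and their denominators depend only on $q$.
\end{lemma}
\begin{proof}
A \textbf{star} is a set of weighted arcs with a common tail or a common head, whose squared weights sum to $1$. We use acyclic digraphs built from stars, in which each vertex is a tail in at most one star and a head in at most one star. Let $a_{vu}$ be the weight of the arc $u\to v$. Then $a$ is nilpotent, and $aa^\top$ and $a^\top a$ are projections. Fix a power of four $b\geqslant\max(2q^2,1/\eta)$. Implied constants below are absolute, and $E_{ij}$ denotes a matrix unit.

\paragraph{Step 1: the values at $z=\pm1$}
The system $(a+a^\top,I-aa^\top)$ has pencil $(I-za)(I-za^\top)$, of determinant $1$. Its response $C^\top\Phi^{-1}C$ is
\[
D(z)=\sum_vp_v^\top p_v,
\]
where $p_v$ is row $v$ of $(I-za)^{-1}C$.

For each index $i$ of $\mu$ we take a forest. Every internal vertex has $b$ children, joined to it by arcs of weight $b^{-1/2}$. Roots have depth $1$, and column $i$ of $C$ is $b^{-1/2}$ on the roots of forest $i$ and zero elsewhere. A vertex of depth $d$ in this forest has $p_v=b^{-d/2}z^{d-1}e_i^\top$.

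Write each $\mu_k$, without cancellation, as a sum of terms $\pm b^{-k-1}(E_{ij}+E_{ji})$. For each term, reserve two leaves of depth $k+1$ in forest $i$ and two more in forest $j$. If $k$ is odd, prolong each of the latter by an arc of weight $1$. Join the four ends to a new vertex with weights $\frac12,\frac12,\pm\frac12,\pm\frac12$. This vertex has
\[
p_v=b^{-(k+1)/2}z^{k+1}(e_i\pm z^\delta e_j)^\top,\qquad\delta\in\{0,1\},\quad\delta\equiv k\ (\mathrm{mod}\ 2).
\]
At $z=\pm1$, the cross terms from these vertices sum to $\mu(\pm1)$. All other contributions to $D$ are diagonal and even in $z$.

Suppose that forest $i$ has $\kappa_db^d$ reserved leaves of depth $d$. Then $\sum d^2\kappa_d\leqslant2\eta$. We need only $m_d=\lceil(\kappa_{d+1}b^{d+1}+m_{d+1})/b\rceil$ internal vertices of depth $d$, and so
\[
m_db^{-d}\leqslant\sum_{e>d}\kappa_e+2b^{-d}.
\]
The vertices of depth $d+1$ contribute $m_db^{-d}z^{2d}$ to $D_{ii}$, and the roots contribute $\kappa_1+m_1/b$. Let $\|\cdot\|'$ be defined like $\|\cdot\|_*$, but with weights $1+k$. Everything constructed so far contributes $O(\eta)$ in this norm.

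Let $t\in R$ be the amount by which the even diagonal contributions to $D_{ii}(1)$ fall short of $3/4$. Thus $t=3/4-O(\eta)$. Write
\[
t=\frac{n_0+1}{b}+\sum_{d=2}^Jn_db^{-d},\qquad n_0\geqslant1,\quad1\leqslant n_d\leqslant b.
\]
Add $n_0$ new roots to forest $i$ and give children to one of them. Then, for $d=2,\dots,J$, give children to $n_d$ of the new vertices of depth $d$. This adds $n_0/b+z^2/b+\sum n_db^{-d}z^{2d}$ to $D_{ii}$. We now have
\[
D(\pm1)=\tfrac34I+\mu(\pm1),\qquad\|D-\tfrac34I\|'=O(\eta),
\]
and the coefficient of $z^k$ in $D$ has denominator $b^{k+1}$.

Hence $D-\frac34I-\mu=(1-z^2)\nu$ for a symmetric matrix polynomial $\nu$. Each $\nu_k$ is a sum of coefficients of the left side of degree at most $k$, and is also minus a sum of coefficients of degree greater than $k$. So $\nu_k$ has denominator $b^{k+1}$, and $\sum_{k,j}|(\nu_k)_{ij}|=O(\eta)$ for each $i$. We choose $\eta$ so that this is at most $1/8$.

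\paragraph{Step 2: the remainder}
For a second digraph, take $A=a+a^\top$, and let $B$ be $I-aa^\top$ stacked on $I-a^\top a$. With $p=I-aa^\top$ we have $pa=0$, and the pencil is
\[
\Phi=(I-za^\top)(I-z^2p)(I-za).
\]
So this system is clean, and
\begin{equation}\label{eq:green}
(1-z^2)\Phi^{-1}=(I-za)^{-1}+(I-za^\top)^{-1}-I.
\end{equation}

For each $i$, take a tree directed away from a root $s_i$ and a tree directed towards a root $t_i$. The roots and all other internal vertices have $b^2$ children, and the weights are $1/b$. Add an arc of weight $1$ from a new vertex to $s_i$, and one from $t_i$ to a new vertex.

Write $8\nu_k$, without cancellation, as a sum of terms $\pm b^{-2d}E_{ji}$, where $d=\lfloor k/2\rfloor+1$. For each term, reserve a leaf of depth $d$ in the tree of $s_i$ and one in the tree of $t_j$. By Kraft's inequality, trees with enough leaves exist. Put the sign of the term on the arc entering the first leaf. Identify the two leaves if $k$ is even, and join them by an arc of weight $1$ if $k$ is odd.

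Let $v$ be the matrix with columns $e_{s_i}+e_{t_i}$. Then
\[
aa^\top v=a^\top av=v,\qquad v^\top v=2I,\qquad v^\top av=0,\qquad v^\top a^{k+2}v=8\nu_k.
\]
Put $C=(a-a^\top)v/4$. For $k\geqslant0$, the first of these relations gives
\[
16\,C^\top a^kC=v^\top(2a^k-a^{k-2}-a^{k+2})v,
\]
where $a^{-j}$ stands for $(a^\top)^j$. Substituting into \eqref{eq:green} yields $C^\top\Phi^{-1}C=\frac14I-(1-z^2)\nu$.

Take the direct sum of the two systems, and stack the two matrices $C$. The response is $D+\frac14I-(1-z^2)\nu=I+\mu$.
\end{proof}

\subsection{Making the determinant trivial}

Take $A$, $Z$, and $E$ from Theorem~\ref{thm:core}. Let $q$ be a bounded power of two that is at least $64$, at least $60/\eta$, and at least four times the denominators of $A$ and $Z$. Let $\Phi_0$ be the pencil of $(A,Z)$.

For a complex unit vector $v$ in $E^\perp$ we have
\[
\langle\Phi_0(z)v,v\rangle=1-az+(1-l)z^2,\qquad|a|\leqslant1,\quad0<l\leqslant9/16.
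\]
Since $|a|<2-l$, this equals $(1-\xi z)(1-\xi'z)$ with $|\xi|,|\xi'|<1$. For $|z|\leqslant1$ both factors have positive real part, so the spectrum of $\Phi_0(z)|_{E^\perp}$ avoids $(-\infty,0]$. Its principal square root $Y(z)$ is therefore symmetric, and $Y^{\pm1}$ are analytic near the closed unit disc.

Use a $\Z$-basis of $E^\perp\cap\Z^N$. In this basis the entries of $\Phi_0-I$ lie in $4(z/q)\Z[z/q]$. The numbers $4^j\binom{\pm1/2}{j}$ are integers, so $Y^{\pm1}$ have entries in $\GG$. By Lemma~\ref{lem:series}(i),
\[
(\det Y)^{-1}=u_1\cdots u_r,\qquad u_j(0)=1,\quad\|u_j-1\|_*\leqslant25/q.
\]
Add $r$ new coordinates, regarded as part of $E^\perp$, and put $Y_1=Y\oplus\diag(u_j)$. By Lemma~\ref{lem:series}(ii), $Y_1$ is a product of elementary matrices over $\GG$. Truncating their entries modulo $z^K$ gives a matrix $\Delta$ over $\Z[z/q]$ with
\[
\det\Delta=1,\qquad\Delta\equiv Y_1\bmod z^K,\qquad\|\Delta-Y_1\|_*\to0\quad\text{as }K\to\infty.
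\]

Return to standard coordinates, extending $\Delta$ and $Y_1$ by zero on $E$. As $E$ is dyadic, this changes denominators only by a fixed power of two. Put
\[
A_2=A\oplus\diag(-2u_j'(0)),\qquad Z_2=Z\oplus I_r.
\]
The pencil of $(A_2,Z_2)$ is $\Phi_2=\Phi_0\oplus\diag(1+2u_j'(0)z)$. By Theorem~\ref{thm:core}(b), there is a matrix $L=L_0\oplus I_r$ over $R$, with columns in $E^\perp$, such that $LZ_2$ is the projection onto $E^\perp$. Define the symmetric matrix polynomial
\begin{align*}
\mu&=-z^{-2}L^\top(\Delta^\top\Delta-\Phi_2)L\\
&=-z^{-2}\bigl(0\oplus\diag(u_j^2-1-2u_j'(0)z)\bigr)-z^{-2}L^\top(\Delta^\top\Delta-Y_1^2)L.
\end{align*}

The first term has norm less than $60/q$, and the second tends to $0$ as $K\to\infty$. The coefficient of $z^k$ in $L^\top(\Delta^\top\Delta-Y_1^2)L$ vanishes for $k<K$. It has denominator $2^eq^k$, with $e$ independent of $K$. So, for large $K$, we have $\|\mu\|_*\leqslant\eta$, and each $\mu_k$ has denominator $(2q)^{k+2}$. This is the step at which all constants that depend on $f$ are absorbed.

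Let $(A',B')$ and $C$ be given by Lemma~\ref{lem:real}, and form the system
\[
\left(\begin{pmatrix}A_2&Z_2^\top C^\top\\CZ_2&A'\end{pmatrix},\ \begin{pmatrix}0&B'\end{pmatrix}\right).
\]
It has bounded denominator, and $E$ is hidden. The Schur complement of $\Phi'$ in its pencil is
\[
(1+z^2)I-zA_2-z^2Z_2^\top(I+\mu)Z_2=\Phi_2-z^2Z_2^\top\mu Z_2.
\]
On $E^\perp$ this equals $\Delta^\top\Delta$, which has determinant $1$. So the system is clean modulo $E$, and Theorem~\ref{thm:clean} is proved.

\section{Proof of Theorem~\ref{thm:close}}\label{sec:close}

Let $\Lambda=R[z,z^{-1}]$. For a matrix $X$ over $\Lambda$, put $X^*(z)=X(1/z)^\top$. Call a square matrix $X$ \textbf{unitary} if $X^*X=I$, and identify it with $X\oplus I$. Let $\EE$ be the group generated by the constant orthogonal matrices over $R$ and by $\diag(z,1,1,\dots)$. It is closed under direct sums.

Over the real field, every unitary matrix polynomial is a product of such factors \cite{Va}. The usual proof introduces odd denominators, so we need a different one.

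\subsection{Reflections}

\begin{lemma}\label{lem:refl}
If $v\in\Lambda^m$ and $v^*v=1$, then $I-2vv^*\in\EE$. If instead $v^*v=2$, then $I-vv^*\in\EE$.
\end{lemma}
\begin{proof}
Call $w\in\Lambda^m$ \textbf{accessible} if it consists of the first $m$ entries of the first column of a matrix in $\EE$.

Suppose that matrices $G_i$ exhibit accessible vectors $w_i$, and that $c_i\in R$ satisfy $\sum|c_i|\leqslant1$. Then $\sum c_iw_i$ is accessible. To see this, write $c_i=n_i/4^j$ with each $n_i$ even. Take the direct sum of $|n_i|$ copies of $\operatorname{sgn}(n_i)G_i$ for each $i$, and complete it to $4^j$ blocks with pairs $I,-I$. Conjugating by the normalised Sylvester--Hadamard matrix of order $4^j$ puts the average of the blocks in the first diagonal position.

Let $v^*v=1$. The vectors $z^ke_i$ are accessible, and hence so is $sv$ for some $s=2^{-j}\leqslant1/2$. Write $s=\sin\varphi$, and choose $k$ with $|(2k+1)\varphi-\pi/2|\leqslant\varphi$. Then $t=\sin((2k+1)\varphi)$ lies in $R$ and satisfies $t\geqslant1-s^2$. By Lemma~\ref{lem:amp}, applied at each point of the unit circle, $tv$ is accessible. So is
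\[
\tfrac12v=\tfrac12(tv)+\tfrac{1-t}{2s}(sv).
\]
A second application of Lemma~\ref{lem:amp} gives $G\in\EE$ with $Ge_1=v$. Thus $I-2vv^*=G(I-2e_1e_1^*)G^*\in\EE$.

If $v^*v=2$, let $v'=(1,1)^\top$ in two new coordinates. The product of the reflections in the unit vectors $(v\pm v')/2$ is $(I-vv^*)(I-v'v'^*)$, and the second factor is constant.
\end{proof}

We use Wall's parametrisation of unitary matrices \cite{W}. A \textbf{pair} $(H,F)$ consists of a left-invertible matrix $H$ and an invertible matrix $F$ over $\Lambda$ with $H^*H=F+F^*$. The matrix $\Omega(H,F)=I-HF^{-1}H^*$ is then unitary. For invertible $X$, direct calculation gives
\begin{align}
\Omega(HX,X^*FX)&=\Omega(H,F),\label{eq:w1}\\
\Omega(H_1,F_1)\,\Omega(H_2,F_2)&=\Omega\left(\begin{pmatrix}H_1&H_2\end{pmatrix},\begin{pmatrix}F_1&H_1^*H_2\\0&F_2\end{pmatrix}\right).\label{eq:w2}
\end{align}

\begin{lemma}\label{lem:wall}
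Let $a$ be a nilpotent matrix over $R$ with $\|a\|\leqslant1$. If $(H,I-za)$ is a pair, then $\Omega(H,I-za)\in\EE$.
\end{lemma}
\begin{proof}
We measure sizes in the Wiener norm, the sum of the moduli of the coefficients. The numerical radius of $a$ is less than $1$. So for $F_s=I-sza$ with $0\leqslant s\leqslant1$, the matrix $F_s+F_s^*$ is positive definite on the unit circle. By Wiener's lemma and compactness, $(F+F^*)^{-1}$ is uniformly bounded for $F$ in a neighbourhood of this path.

Let $(H,F)$ be a pair with $F$ in this neighbourhood. Let $u$ and $c$ be vectors over $\Lambda$ with $c^*u=0$, small in terms of the neighbourhood only. We claim that there is a pair $(H',F(I+2uc^*))$ whose matrix $\Omega$ lies in $\EE\,\Omega(H,F)\,\EE$.

Put $r=c-Fu$. The equation $H^*p=r$ has the solution $p=H(F+F^*)^{-1}r$ in the real Wiener algebra, and for this solution $p^*p=r^*(F+F^*)^{-1}r$ is small. If $LH=I$, the solutions are the vectors $L^*r+(I-L^*H^*)p'$. Approximating $p'$, we find a solution $p$ over $\Lambda$ for which $p^*p$ has norm less than $1/2$.

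Then $3/4-p^*p$ is a combination of $1$ and terms $(1\pm z^k)^*(1\pm z^k)$ with nonnegative coefficients in $R$. By the four-square theorem it equals $w^*w$ for some vector $w$ over $\Lambda$. Let $y$ be the unit column vector $(p,\frac12,w)$, and pad $H$ with zero rows. Then $H^*y=r$, and $(H\ \ y)$ is left-invertible.

The matrix $X=\left(\begin{smallmatrix}u&I\\1&-2c^*\end{smallmatrix}\right)$ has determinant $\pm1$, and
\[
X^*\begin{pmatrix}F&c-Fu\\0&1/2\end{pmatrix}X=\begin{pmatrix}1/2&*\\0&F(I+2uc^*)\end{pmatrix}.
\]
By \eqref{eq:w1} and \eqref{eq:w2},
\[
\Omega(H,F)\,\Omega(y,\tfrac12)=\Omega(Hu+y,\tfrac12)\,\Omega\bigl(H-2yc^*,F(I+2uc^*)\bigr).
\]
The two factors with second argument $\frac12$ are reflections in unit vectors. The claim now follows from Lemma~\ref{lem:refl}.

As $R$ is a principal ideal domain, $a$ is strictly triangular in some $R$-basis $u_i$, with dual basis $c_i$. Decrease $s$ from $1$ to $0$ in steps of $4^{-e}$. Each step multiplies $F_s$ on the right by a unitriangular matrix $I+O(4^{-e})$. This is a product of a fixed number of factors $I+\lambda u_ic_j^\top$, with $i\ne j$, $\lambda\in\Lambda$, and $\lambda=O(4^{-e})$. For large $e$, the claim applies to each factor with $u=2^{e-1}\lambda u_i$ and $c=2^{-e}c_j$.

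We arrive at a pair $(H,I)$. The columns of this $H$ are orthogonal with squared length $2$, so $\Omega(H,I)\in\EE$ by Lemma~\ref{lem:refl}.
\end{proof}

\subsection{Factorisation}

\begin{lemma}\label{lem:factor}
Let $\Theta$ be an $m\times m$ unitary matrix over $R[z]$. Then $\Theta\oplus\Xi\in\EE$ for some symmetric unitary $\Xi$ whose eigenvalues all equal $1$ or $z$.
\end{lemma}
\begin{proof}
Give $\Lambda^m$ the coefficientwise inner product. Multiplication by $\Theta$ is an isometry of $\Lambda^m$ onto itself. Hence $R[z]^m=\mathcal K\perp\Theta R[z]^m$, where $\mathcal K$ consists of polynomials of degree less than $\deg\Theta$. Being an orthogonal summand of a standard lattice, $\mathcal K$ is unimodular. Its determinant is therefore $1$ or $2$ modulo squares.

Adjoining the block $(z)$ to $\Theta$ adds a summand of determinant $1$ to $\mathcal K$. Adjoining $I+\frac{z-1}2\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$ adds one of determinant $2$. By Lemma~\ref{lem:kneser}, after adjoining such blocks we may assume that $\mathcal K$ has an orthonormal basis, the columns of an $m\times n$ matrix $K$. We show that then $\Theta\in\EE$.

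The columns of $(zK\ \ I)$, and those of $(K\ \ \Theta)$, are orthonormal bases of the orthogonal complement of $z\Theta R[z]^m$ in $R[z]^m$. So $(zK\ \ I)=(K\ \ \Theta)O$ for a constant orthogonal matrix $O$ over $R$. The upper left $n\times n$ block $a$ of $O$ represents multiplication by $z$ on $R[z]^m/\Theta R[z]^m$. It is thus nilpotent, and $\|a\|\leqslant1$.

Put $Y=O\,(z^{-1}I_n\oplus I_m)\in\EE$, so that $(K\ \ \Theta)Y=(K\ \ I)$. Let $\iota$ be the inclusion of the first $n$ coordinates, and put
\[
H=\iota-Y\iota,\qquad F=H^*\iota=I-za^\top.
\]
Then $H^*H=F+F^*$, and $\iota^*H=F^*$ is invertible. So $(H,F)$ is a pair, and $\Omega=\Omega(H,F)\in\EE$ by Lemma~\ref{lem:wall}.

We have $\Omega\iota=Y\iota$, so $\Omega^{-1}Y=I_n\oplus Y'$ for some $Y'\in\EE$. Also $(K\ \ \Theta)H=0$, so $(K\ \ \Theta)\Omega=(K\ \ \Theta)$. It follows that $(K\ \ \Theta Y')=(K\ \ I)$, and $\Theta=Y'^{-1}\in\EE$.
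\end{proof}

\subsection{Joining two copies of a system}

Let $(A,B)$ be clean modulo $E$, and let $x=z+1/z$ with $z\neq0,\pm1$. Consider the eigenvalue equations for the graph with its paths attached:
\[
A\psi+B^\top y_1=x\psi,\qquad y_0=B\psi,\qquad y_{t-1}+y_{t+1}=xy_t.
\]
Writing $y_t=z^t\alpha+z^{-t}\beta$, they become
\begin{equation}\label{eq:scat}
\Phi(z)\psi=(1-z^2)B^\top\beta,\qquad\alpha=B\psi-\beta.
\end{equation}
Thus $\alpha=\Theta(z)\beta$, where
\[
\Theta=(1-z^2)B(\Phi|_{E^\perp})^{-1}B^\top-I.
\]

The matrix $\Theta$ is symmetric. Replacing $z$ by $1/z$ interchanges $\alpha$ and $\beta$, so $\Theta(1/z)\Theta(z)=I$. In particular $\Theta$ is bounded on the unit circle. By cleanness its only possible finite poles are $\pm1$, so it is a polynomial. Its coefficients lie in $R$, because $B\Phi^{-1}B^\top$ is a power series over $R$. By Lemma~\ref{lem:factor}, $Y=\Theta^{-1}\oplus\Xi^{-1}\in\EE$.

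Enlarge $\Xi$ by an identity block if necessary, and let $m'$ be the size of $Y$. By Lemma~\ref{lem:gen}, for some $l\geqslant1$,
\[
z^lY=D_rG_{r-1}D_{r-1}\cdots G_1D_1,
\]
where each $G_i$ is orthogonal with denominator $2$, and each $D_i$ is diagonal with entries that are positive powers of $z$.

We build a weighted graph from this product. For each $D_i$, take $m'$ disjoint paths whose numbers of vertices are the exponents in $D_i$. Join the last vertices of the $i$-th bundle to the first vertices of the next by the block $G_i$. Pad $B$ with zero rows so that it has $m'$ rows. Use $B$ to attach one copy of $A$ to the start of the first bundle, and another copy to the end of the last. The resulting symmetric matrix $\hat A$ has denominator $q$, and $E\oplus E$ is invariant.

Take an eigenvector of $\hat A$ with eigenvalue $z+1/z$, where $z$ is not a root of unity. Let $(\alpha,\beta)$ and $(\alpha',\beta')$ be its amplitudes as seen from the two copies of $A$. With $\hat\Theta=\Theta\oplus(-I)$ we have $\alpha=\hat\Theta\beta$ and $\alpha'=\hat\Theta\beta'$. Passing from the $i$-th bundle to the next multiplies $\alpha$ by $G_iD_i(z)$ and $\beta$ by $G_iD_i(1/z)$. Reversing the direction on the last bundle, we obtain
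\[
\beta'=z^{l+1}Y(z)\alpha,\qquad\alpha'=z^{-l-1}Y(1/z)\beta.
\]
Therefore
\[
\beta=z^{2l+2}\,Y^\top\hat\Theta Y\hat\Theta\,\beta=z^{2l+2}(I\oplus\Xi^{-2})\beta.
\]

Every eigenvalue of the last matrix is $z^{2l+2}$ or $z^{2l}$, so $\beta=0$. All the amplitudes then vanish, and by \eqref{eq:scat} the eigenvector lies in $E\oplus E$.

Hence every eigenvalue of $\hat A$ on $(E\oplus E)^\perp$ has the form $\zeta+1/\zeta$ with $\zeta$ a root of unity. The characteristic polynomial on this space is rational and its zeros are algebraic integers in $[-2,2]$, so it is of cosine type. This proves Theorem~\ref{thm:close}, and with it Theorem~\ref{thm:main}.

\section{Other denominators and exponents}

We have not tried to make $q(\rho)$ small. For $\rho>2$ it cannot be $1$, by the gap in the spectral radii of integer symmetric matrices \cite{MS12}. We do not know whether $q=2$ suffices, or whether $q$ can be taken independent of $\rho$.

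The exponent $8$ is the product of a factor $4$ from Lemma~\ref{lem:W} and a factor $2$ from Theorem~\ref{thm:close}. If it could be reduced to $1$, then Corollary~\ref{cor:lehmer} would also hold for the strong form of Lehmer's conjecture, with $\lambda=1.17628\ldots$ in both statements.

\end{document}
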